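\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{propn}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\rd}{\mathrm{d}}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\de}{\delta}
\newcommand{\lax}{\mathbf{L}}
\newcommand{\mM}{\mathbf{M}}
\newcommand{\mN}{\mathbf{N}}
\newcommand{\mJ}{\mathbf{J}}
\newcommand{\mK}{\mathbf{K}}
\newcommand{\mT}{\mathbf{T}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\Pic}{\operatorname{Pic}}
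\newcommand{\tr}{\operatorname{tr}}
\newcommand{\bez}[1]{\langle #1\rangle}

\title{Modified Volterra maps in every genus\\ and the geometry of the Miura transformation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Hone, Roberts, Vanhaecke and Zullo found Miura transformations from two integrable maps in four
dimensions, known as (P.v) and (P.vi), to the genus two Volterra map $\cV_2$. They left open the
Poisson and algebro-geometric meaning of these transformations, and suggested that both maps belong
to families defined for every genus $g$.

We construct these families and settle both questions. For each $g\geq1$ we obtain a Lagrangian
recurrence of order $2g$, with an additional coefficient of period two, which is Liouville
integrable for all values of its parameters and generates solutions of the modified Volterra
lattice. Every level set with a smooth spectral curve is the complement of four translates of the
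theta divisor in a hyperelliptic Jacobian (two translates for the family containing (P.v)), and the
map acts by translation. In the autonomous case, the Miura transformation to $\cV_g$ is a Poisson
map of degree two, with an explicit rational inverse on each such level set. The associated
B\"acklund transformation is also a translation.
\end{abstract}

\section{Introduction}

Among the four-dimensional birational maps classified by Gubbiotti, Joshi, Tran and Viallet
\cite{gjtv}, three have a discrete Lagrangian: (P.iv), (P.v) and (P.vi). Hone, Roberts and Vanhaecke
\cite{hrv} identified (P.iv) with the case $g=2$ of a family of algebraically integrable maps
$\cV_g$, which yield genus $g$ solutions of the Volterra lattice. With Zullo \cite{hrvz}, they
then showed by direct elimination that Miura transformations send solutions of (P.v) and (P.vi) to
solutions of (P.iv). The conclusion of \cite{hrvz} poses two problems: to extend (P.v) and (P.vi) to
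all $g$, and to understand the Miura transformations in terms of Poisson and algebraic geometry. This
article solves both.

The closest later work that we know of is on the Volterra side. Svinin \cite{svinin} wrote $\cV_g$
as a scalar recurrence for every $g$ by truncating a formal solution of the Lax equation, a device
that we also use, and Mikhailov \cite{mikhailov} found a wider class of reductions of the Volterra
hierarchy. Our recurrences are integrated stationary equations of the modified Volterra hierarchy,
whose non-autonomous counterparts appear in the discrete Painlev\'e II hierarchy \cite{cj}. Finite
genus solutions are also well studied for the Ablowitz--Ladik hierarchy \cite{mekl,ghmt}, which
contains the modified Volterra lattice as a reduction. Our contribution is the description of the
recurrences as integrable maps, including their brackets, their level sets and their exact relation
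to $\cV_g$.

Section 2 recalls the maps in question. In section 3 we define the maps $\cM_g$ and give their Lax
pair. Section 4 provides a $(g+1)$-dimensional space of invariant Poisson brackets and proves
Liouville integrability (Theorem \ref{liouville}). Section 5 determines the level sets (Theorem
\ref{aci}), and section 6 treats the Miura transformation (Theorem \ref{miura}). Some concluding
remarks are in section 7.

\section{The Volterra maps and the maps (P.v), (P.vi)}

Throughout, $\de\in\C$ is fixed and may be zero, $[x^k]Y$ is the coefficient of $x^k$ in a power
series $Y$, and
$$
\rho_n=w_n^2-\de^2,\qquad D(x)=1+4\de^2x .
$$

The phase space $\cY\cong\C^{3g+1}$ of the Volterra map \cite{hrv} consists of triples of polynomials
$\cP,\cQ,\cR$ of degrees at most $g,g,g+1$, with $\cP(0)=1$, $\cQ(0)=2$, $\cR(0)=0$. The map
$\cV_g:\hat\lax_n\mapsto\hat\lax_{n+1}$ is defined by
\begin{equation}\label{vlax}
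\hat\lax_n\mM_n=\mM_n\hat\lax_{n+1},\qquad
\hat\lax=\begin{pmatrix}\cP&\cR\\ \cQ&-\cP\end{pmatrix},\qquad
\mM_n=\begin{pmatrix}1&-\hat w_nx\\ 1&0\end{pmatrix},
\end{equation}
where $\hat w_n$ is determined by the condition that $\hat\lax_{n+1}$ lies in $\cY$. It preserves
$f=\cP^2+\cQ\cR$. When $g=2$, the sequence $\hat w_n$ satisfies (P.iv), whose parameters $\nu,b,a$
and first integrals $h_1,h_2$ are read off from
\begin{equation}\label{quintic}
f=(1+\nu x+bx^2)^2+4a(1+\nu x+bx^2)x^3+4h_1x^4+4(h_2+\nu h_1)x^5 .
\end{equation}

With $s_n=w_{n+1}+w_{n-1}$, the map (P.vi) is the recurrence
\begin{equation}\label{pvi}
\rho_n\big(\rho_{n+1}w_{n+2}+\rho_{n-1}w_{n-2}+w_ns_n^2+\bar\nu s_n\big)+(\bar c-\de^4)w_n+\bar a=0,
\end{equation}
and (P.v) is the case $\de=0$. It preserves the bracket
\begin{equation}\label{pbvi}
\begin{gathered}
\{w_n,w_{n+1}\}=0,\qquad \{w_n,w_{n+2}\}=\frac1{\rho_{n+1}},\\
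\{w_n,w_{n+3}\}=-\frac{2(w_nw_{n+1}+w_{n+1}w_{n+2}+w_{n+2}w_{n+3})+\bar\nu}{\rho_{n+1}\rho_{n+2}},
\end{gathered}
\end{equation}
and one of its two first integrals generates the modified Volterra lattice
\begin{equation}\label{mvl}
\frac{\rd w_n}{\rd t}=\rho_n(w_{n+1}-w_{n-1}).
\end{equation}
By Theorems 4.2 and 5.1 of \cite{hrvz}, the Miura transformation
\begin{equation}\label{mt}
\hat w_n=(w_n+\de)(w_{n+1}-\de)
\end{equation}
takes solutions of \eqref{pvi} to solutions of (P.iv), as does its companion with $\de$ replaced by
$-\de$. An inverse is obtained there for $\de=0$, in the form of an algebraic correspondence.

\section{The maps $\cM_g$ and their Lax pair}

For the moment let the $w_n$ be indeterminates, and define $\hat w_n$ by \eqref{mt}. The relation
$F_n=1-\hat w_{n+1}x/F_{n+1}$ defines Stieltjes fractions $F_n$, which we regard as power series in
$x$. Given a series $c(x)=1+c_1x+c_2x^2+\cdots$ and constants $\al,\be$, take the Lagrangian
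\begin{equation}\label{lagr}
\mathcal L_n=[x^g]\Big(c(x)\big(\tfrac12\log\rho_n-\log F_n\big)\Big)
+\big(\al+(-1)^n\be\big)\int^{w_n}\frac{\rd w}{w^2-\de^2}.
\end{equation}
In terms of the series
\begin{equation}\label{Gdef}
G_n=\sum_{k\geq0}G_{n,k}x^k
=\rho_n\frac{\partial}{\partial w_n}\sum_{m}c(x)\big(\tfrac12\log\rho_m-\log F_m\big),
\end{equation}
its Euler--Lagrange equation is
\begin{equation}\label{Mg}
G_{n,g}+\al+(-1)^n\be=0 .
\end{equation}
We call this recurrence the \emph{modified Volterra map} $\cM_g$. Its parameters are
$\de,c_1,\dots,c_g,\al,\be$, and it is autonomous when $\be=0$. The flows
$\dot w_n=\rho_n(G_{n+1,k}-G_{n-1,k})$, $k\geq0$, make up the modified Volterra hierarchy. So a
sequence with all $\rho_n\neq0$ is stationary for the flow with $k=g$ exactly when it satisfies
\eqref{Mg} for some $\al,\be$.

The first cases follow from
$$
-\log F_0=\hat w_1x+\big(\hat w_1\hat w_2+\tfrac12\hat w_1^2\big)x^2
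+\big(\hat w_1\hat w_2(\hat w_1+\hat w_2+\hat w_3)+\tfrac13\hat w_1^3\big)x^3+\cdots .
$$
With $c_0=1$ one has $G_{n,g}=c_gw_n+\rho_n\sum_{k=1}^gc_{g-k}e_{n,k}$, where
\begin{align*}
e_{n,1}={}&s_n,\\
e_{n,2}={}&\rho_{n+1}w_{n+2}+\rho_{n-1}w_{n-2}+s_n(w_ns_n-2\de^2),\\
e_{n,3}={}&\rho_{n+1}\rho_{n+2}s_{n+2}+\rho_{n-1}\rho_{n-2}s_{n-2}
+2(w_ns_n-2\de^2)(\rho_{n+1}w_{n+2}+\rho_{n-1}w_{n-2})\\
&+s_n\big((w_ns_n-2\de^2)^2+\de^2(w_{n+1}-w_{n-1})^2\big).
\end{align*}
Thus for $\be=0$ the map $\cM_1$ is the McMillan map, and $\cM_2$ is exactly \eqref{pvi}, with
\begin{equation}\label{dict}
c_1=\bar\nu+2\de^2,\qquad c_2=\bar c-\de^4,\qquad \al=\bar a .
\end{equation}

The Lax pair is built from the matrices
$$
\mJ=\begin{pmatrix}0&-x\\1&0\end{pmatrix},\qquad
\mK=\begin{pmatrix}1&-2\de x\\-2\de&-1\end{pmatrix},
$$
which satisfy $\mJ^2=-x$, $\mK^2=D$ and $\mJ\mK=-\mK\mJ$. Set
$$
\mN_n=\tfrac12(1+2w_n\mJ+\mK)=\begin{pmatrix}1&-(w_n+\de)x\\ w_n-\de&0\end{pmatrix},\qquad
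\lax=A\mK+B\mJ+C\mJ\mK=\begin{pmatrix}P&xW\\U&-P\end{pmatrix}.
$$
The two sets of entries of $\lax$ are related by
\begin{equation}\label{PUW}
\begin{aligned}
P&=A+2\de xC,& U&=B+C-2\de A,& W&=C-B-2\de A,\\
DA&=P-\de x(U+W),& B&=\tfrac12(U-W),& DC&=\tfrac12(U+W)+2\de P .
\end{aligned}
\end{equation}
In particular $U+2\de P=B+DC$, and
\begin{equation}\label{fdef}
f:=-\det\lax=D(A^2+xC^2)-xB^2 .
\end{equation}
Write $B_n^\pm=B_n\pm C_n$ and $S_n=C_n+C_{n+1}$. The Lax equation $\lax_n\mN_n=\mN_n\lax_{n+1}$ is
equivalent to
\begin{gather}
A_{n+1}-A_n=2xw_nS_n,\qquad B_{n+1}-B_n=DS_n,\label{lax1}\\
B_n^+-2w_nA_n=2x\rho_nS_n=2w_nA_{n+1}-B_{n+1}^- .\label{lax2}
\end{gather}
Indeed, its components along $\mK$ and $\mJ$ are \eqref{lax1}, and these imply the scalar component.
The component along $\mJ\mK$ says that the outer members of \eqref{lax2} are equal, and by
\eqref{lax1} their sum is $4x\rho_nS_n$.

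\begin{lem}\label{formal}
There is a unique sequence of triples of power series $(A_n,B_n,C_n)$ satisfying \eqref{lax1},
\eqref{lax2}, $A_n(0)=1$ and $-\det\lax_n=D^2c^2$. It has
\begin{equation}\label{BCG}
B_n=D(G_n+G_{n-1}),\qquad C_n=G_n-G_{n-1}.
\end{equation}
Moreover, let $R_{n,k}$ be the ring of polynomials in $w_{n-k},\dots,w_{n+k-1}$ and
$\de^2,c_1,\dots,c_k$. Then $[x^k]A_n\in R_{n,k}$ and
\begin{equation}\label{tri}
[x^k]B_n^+\in2\rho_n\cdots\rho_{n+k-1}\,w_{n+k}+R_{n,k},\qquad
[x^k]B_n^-\in2\rho_{n-1}\cdots\rho_{n-k}\,w_{n-k-1}+R_{n,k}.
\end{equation}
\end{lem}

\begin{proof}
We prove uniqueness and the last assertion together, by induction on $k$. At $x=0$, \eqref{lax2}
gives $B_n^+(0)=2w_n$ and $B_n^-(0)=2w_{n-1}$. For $k\geq1$, the determinant condition expresses
$[x^k]A_n$ as a polynomial in the parameters and in lower coefficients of $A_n,B_n,C_n$, all of which
lie in $R_{n,k}$. The inductive hypothesis also gives
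$$
[x^{k-1}]S_n=\rho_{n+1}\cdots\rho_{n+k-1}w_{n+k}-\rho_{n-1}\cdots\rho_{n-k+1}w_{n-k}+\cdots,
$$
where the omitted terms involve only $w_{n-k+1},\dots,w_{n+k-1}$. Now \eqref{lax2} determines
$[x^k]B_n^\pm$ and yields \eqref{tri}.

For existence, define series $F_n^*$ by $F^*_{n+1}=1-\hat w_{n-1}x/F_n^*$, and put
$$
r_n=(F_{n-1},\;w_n-\de)^T,\qquad \ell_n=\big(F_n^*,\;-(w_{n-1}+\de)x\big).
$$
Then $\mN_nr_{n+1}=F_nr_n$ and $\ell_n\mN_n=F_n^*\ell_{n+1}$, whence
$F_n\ell_nr_n=F_n^*\ell_{n+1}r_{n+1}$. So the projectors $\Pi_n=r_n\ell_n/(\ell_nr_n)$ satisfy
$\Pi_n\mN_n=\mN_n\Pi_{n+1}$. Therefore $\lax_n=Dc\,(2\Pi_n-1)$ is a traceless solution of the Lax
equation with the required determinant, and its first row is $(1,0)$ at $x=0$. As $D$ is an
invertible series, \eqref{PUW} provides $A_n,B_n,C_n$.

To obtain \eqref{BCG}, differentiate $\mN_mr_{m+1}=F_mr_m$ with respect to the variables $w_j$ and
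multiply by $\ell_m/(F_m\ell_mr_m)$. With $\vartheta_m=\ell_m\,\rd r_m/(\ell_mr_m)$, this gives
$$
\rd\log F_m=\tr\big(\Pi_m\mJ\mN_m^{-1}\big)\,\rd w_m+\vartheta_{m+1}-\vartheta_m,\qquad
\mJ\mN_m^{-1}=\frac1{\rho_m}\begin{pmatrix}w_m-\de&-1\\0&w_m+\de\end{pmatrix}.
$$
Each coefficient of $\vartheta_m$ involves only those $w_j$ within a bounded distance of $m$, so
these terms telescope. Hence
$$
\rho_n\frac{\partial}{\partial w_n}\sum_m\log F_m=w_n-\frac{U_n+2\de P_n}{2Dc},
$$
that is, $2DG_n=B_n+DC_n$. By \eqref{lax1} this also equals $B_{n+1}-DC_{n+1}$, and \eqref{BCG}
follows.
\end{proof}

Now let $\cX\cong\C^{3g+2}$ be the space of triples of \emph{polynomials} $(A,B,C)$ of degree at
most $g$ with $A(0)=1$. On $\cX$, equations \eqref{lax1} and \eqref{lax2} define the map
\begin{equation}\label{Phi}
\Phi(A,B,C)=(A+2xwS,\;B+DS,\;S-C),\qquad w=\tfrac12B^+(0),\quad S=\frac{B^+-2wA}{2x(w^2-\de^2)} .
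\end{equation}
It is birational, because the second equality in \eqref{lax2} recovers $w$ and $S$ from the image.
We write $w_n=w\circ\Phi^n$. For a polynomial $Y$ of degree at most $g$, put
$$
\Lambda(Y)=[x^g]\,(Y/D)=\sum_{k=0}^g(-4\de^2)^{g-k}\,[x^k]Y .
$$
Then $Y=\Lambda(Y)x^g+DY^\flat$, where $Y^\flat$ is the truncation of $Y/D$ to degree $g-1$. The
parameters of $\cM_g$ become functions on $\cX$ through
\begin{equation}\label{params}
\al=-\tfrac12\Lambda(B),\qquad \be=-\tfrac12[x^g]C,\qquad c_k=[x^k]\big(\sqrt f/D\big)\quad(1\leq k\leq g).
\end{equation}
The map $\Phi$ preserves $f$. Since $\deg S<g$, it also preserves $\al$ and changes the sign of
$\be$. Substituting $B=-2\al x^g+DB^\flat$ in \eqref{fdef} gives
\begin{equation}\label{hdef}
f=Dh-4\al^2x^{2g+1},\qquad h=1+\cdots+4\sum_{k=1}^gH_kx^{g+k}+4\be^2x^{2g+1},
\end{equation}
where $h=A^2+xC^2+4\al x^{g+1}B^\flat-xD(B^\flat)^2$. The terms of $h$ of degree at most $g$ are
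those of $Dc^2$. Equation \eqref{hdef} defines polynomial first integrals $H_1,\dots,H_g$.

Fix $c_1,\dots,c_g,\al,\be$, and let $\Sigma_\be\subset\cX$ be the corresponding level set of the
functions \eqref{params}. These conditions determine $A$ and the coefficients of $x^g$ in $B,C$ as
polynomials in the other coefficients of $B,C$. So $\Sigma_\be\cong\C^{2g}$.

\begin{thm}\label{equiv}
For all values of the parameters, the recurrence \eqref{Mg} has the form
\begin{equation}\label{shape}
\rho_n\cdots\rho_{n+g-1}\,w_{n+g}+\rho_{n-g+1}\cdots\rho_n\,w_{n-g}
+\big(\text{polynomial in }w_{n-g+1},\dots,w_{n+g-1}\big)=0,
\end{equation}
so each step is a birational map of $\C^{2g}$. The functions $w_{-g},\dots,w_{g-1}$ are birational
coordinates on $\Sigma_\be$, in which the $H_k$ are polynomials, and in these coordinates
$\Phi:\Sigma_\be\to\Sigma_{-\be}$ is the map $\cM_g$.
\end{thm}

\begin{proof}
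The series of Lemma \ref{formal} satisfy $2DG_n=B_n^++4\de^2xC_n=B_{n+1}^--4\de^2xC_{n+1}$. Applying
\eqref{tri} to both expressions gives \eqref{shape}.

Let $(w_n)$ be the solution of \eqref{Mg} with indeterminate initial values $w_{-g},\dots,w_{g-1}$.
As each step is birational, no $\rho_n$ vanishes identically. Substitute this solution in the series
of Lemma \ref{formal}. By \eqref{BCG} and \eqref{Mg},
$$
[x^g](B_n/D)=-2\al,\qquad [x^g]C_n=-2(-1)^n\be,\qquad [x^g]S_n=0 .
$$
Truncate $A_n,B_n,C_n$ to degree $g$. Then $\deg S_n<g$, so every term in \eqref{lax1} and
\eqref{lax2} has degree at most $g$. These equations hold modulo $x^{g+1}$, hence they hold exactly.
The truncations therefore form an orbit of $\Phi$ starting in $\Sigma_\be$. Finally, by \eqref{tri}
the polynomial map $(w_{-g},\dots,w_{g-1})\mapsto([x^k]B_0^\pm)_{0\leq k<g}$ can be inverted
rationally, one pair $w_k,w_{-k-1}$ at a time.
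\end{proof}

\section{Poisson brackets and modified Volterra flows}

The Mumford systems \cite{vanhaecke} and the Volterra maps \cite{hrv} carry families of compatible
Poisson brackets. The following is an analogue for $\cX$. For a polynomial $\phi$ of degree at most
$g$, write
$$
\bez{Y}=2\,\frac{\phi(x)Y(\xi)-\phi(\xi)Y(x)}{x-\xi}.
$$
If $\deg Y\leq g$, this is a symmetric polynomial of degree less than $g$ in each of $x,\xi$. Define
\begin{equation}\label{pb}
\{A(x),B(\xi)\}^\phi=xD(\xi)\bez{C},\quad
\{A(x),C(\xi)\}^\phi=x\bez{B},\quad
\{B(x),C(\xi)\}^\phi=D(x)\bez{A},
\end{equation}
with $\{Y(x),Y(\xi)\}^\phi=0$ for $Y=A,B,C$. The degrees and the factors $x$ and $D$ show that this
is a well-defined skew bracket on $\cX$, and that $\al$ and $\be$ are Casimirs.

\begin{propn}\label{poisson}
The brackets \eqref{pb} form a $(g+1)$-dimensional vector space of Poisson brackets, each preserved
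by $\Phi$. The coefficients of $f$ are in involution with respect to all of them.
\end{propn}

\begin{proof}
The bracket is linear in $\phi$, and is non-zero when $\phi\neq0$. The Jacobi identity and invariance
under $\Phi$ are closed conditions on $\phi$. So we may assume that $\phi$ has $g$ distinct roots
$\xi_i$, none of them a root of $xD$. Then $\Lambda(\phi)\neq0$, so $\al$, $\be$ and the values of
$A,B,C$ at the $\xi_i$ are affine coordinates on $\cX$. Values at different roots commute, while at
$x=\xi_i$ we have
$$
\{A,B\}=\phi'\,\frac{\partial f}{\partial C},\qquad
\{B,C\}=\phi'\,\frac{\partial f}{\partial A},\qquad
\{C,A\}=\phi'\,\frac{\partial f}{\partial B},
$$
with $f$ the quadratic form \eqref{fdef}. This is a direct sum of $g$ Lie--Poisson brackets of type
$\mathfrak{so}(3,\C)$, which proves the Jacobi identity. A generic symplectic leaf is obtained by
fixing $\al,\be$ and the $f(\xi_i)$, and carries the form
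$$
\omega=\sum_{i=1}^g\frac{\rd B\wedge\rd C}{2\phi'DA}\bigg|_{x=\xi_i}.
$$

The map $\Phi$ permutes these leaves, and we must show that it preserves $\omega$. Denote images
under $\Phi$ by tildes, let $\rho=w^2-\de^2$, and put $Z=B+DC=\tilde B-D\tilde C$. We work on a leaf,
at $x=\xi_i$. Modulo $\rd Z$, the constancy of $f$ gives
$$
A\,\rd A\equiv-xB^+\rd C,\qquad \tilde A\,\rd\tilde A\equiv x\tilde B^-\rd\tilde C .
$$
Substitute these in the differential of $\tilde A-A=2xw(C+\tilde C)$ and use \eqref{lax2}. The result
is
$$
2x^2\rho S\Big(\frac{\rd C}{A}-\frac{\rd\tilde C}{\tilde A}\Big)\equiv2xS\,\rd w .
$$
Generically $S(\xi_i)\neq0$. Since $\rd B\wedge\rd C=\rd Z\wedge\rd C$ and
$\rd\tilde B\wedge\rd\tilde C=\rd Z\wedge\rd\tilde C$, it follows that
$$
\Phi^*\omega-\omega=-\frac1{2\rho}\sum_{i=1}^g\frac{\eta(\xi_i)}{\xi_i\,\phi'(\xi_i)}\wedge\rd w,
\qquad \eta(x)=\frac{\rd Z(x)}{D(x)}=\rd B^\flat(x)+\rd C(x).
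$$
On the leaf, $\eta$ is a polynomial in $x$ of degree less than $g$, with $\eta(0)=2\,\rd w$. By the
residue theorem applied to $\eta/(x\phi)$, the sum equals $-2\,\rd w/\phi(0)$. Hence
$\Phi^*\omega=\omega$.

Finally, let $\phi$ be arbitrary. From \eqref{pb} and the identity
$$
Y_2(\xi)\bez{Y_1}-Y_1(\xi)\bez{Y_2}=2\phi(\xi)\,\frac{Y_2(x)Y_1(\xi)-Y_1(x)Y_2(\xi)}{x-\xi}
$$
we obtain
\begin{equation}\label{ham}
\{\,\cdot\,,f(\xi)\}^\phi=4\xi D(\xi)\phi(\xi)\,X_\xi,
\end{equation}
where $X_\xi$ is the vector field, polynomial of degree less than $g$ in $\xi$, given by
\begin{equation}\label{Xxi}
\begin{aligned}
(x-\xi)\,X_\xi A(x)&=x\big(C(x)B(\xi)-B(x)C(\xi)\big),\\
(x-\xi)\,X_\xi B(x)&=D(x)\big(C(x)A(\xi)-A(x)C(\xi)\big),\\
(x-\xi)\,X_\xi C(x)&=B(x)A(\xi)-A(x)B(\xi).
\end{aligned}
\end{equation}
When $X_\xi$ is applied to \eqref{fdef}, the six terms cancel in pairs. So $\{f(x),f(\xi)\}^\phi=0$.
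\end{proof}

\begin{thm}\label{liouville}
For every $g\geq1$ and all values of $\de,c_1,\dots,c_g,\al,\be$, the map $\cM_g$ is Liouville
integrable. More precisely, the bracket with $\phi=x^g$ restricts to a nondegenerate bracket on
$\Sigma_{\pm\be}$, preserved by $\cM_g$, for which
\begin{equation}\label{pbw}
\{w_n,w_{n+k}\}=0\quad(0<k<g),\qquad \{w_n,w_{n+g}\}=\frac1{\rho_{n+1}\cdots\rho_{n+g-1}} .
\end{equation}
The first integrals $H_1,\dots,H_g$ are independent and in involution, and
\begin{equation}\label{flows}
\{w_n,H_k\}=\rho_n\big(G_{n+1,k-1}-G_{n-1,k-1}\big)\qquad(n\in\Z).
\end{equation}
In particular, the flow of $H_1$ is the modified Volterra lattice \eqref{mvl}.
\end{thm}

\begin{proof}
For $\phi=x^g$, equations \eqref{hdef} and \eqref{ham} give $\{\cdot,h(\xi)\}=4\xi^{g+1}X_\xi$. So
the $c_k$ are Casimirs, the bracket restricts to $\Sigma_\be$, and
$X_\xi=\sum_k\xi^{k-1}\{\cdot,H_k\}$. Invariance and involutivity follow from Proposition
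\ref{poisson}. Setting $x=0$ in \eqref{Xxi} gives
$$
X_\xi w_0=\frac{B^+(\xi)-2w_0A(\xi)}{2\xi}=\rho_0S_0(\xi).
$$
By \eqref{BCG} this is \eqref{flows} for $n=0$, and applying powers of $\Phi$ gives it for all $n$.

Since $w_{-1}=\frac12B^-(0)$, the formulae \eqref{pb} give $\{w_{-1},C(\xi)\}=\xi^{g-1}$ and
$\{w_{-1},B(\xi)\}=D(\xi)\xi^{g-1}$. Thus $w_{-1}$ commutes with $[x^k]B^\pm$ for $k<g-1$, and its
bracket with $[x^{g-1}]B^+$ is $2$. By \eqref{tri} this proves \eqref{pbw} for $n=-1$, hence for all
$n$. The Poisson matrix in the coordinates $w_{-g},\dots,w_{g-1}$ then has zero diagonal blocks of
size $g$ and invertible triangular off-diagonal blocks, so it is nondegenerate.

It remains to prove independence. Suppose first that all the parameters, including $\de$, vanish.
Then $B^\pm$ are arbitrary polynomials of degree less than $g$, and
$f=A^2-xB^+B^-=1+4\sum_kH_kx^{g+k}$. Given any values of the $H_k$, take $A=1+2\sqrt{H_g}\,x^g$. The
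polynomial $(A^2-f)/x$ has degree at most $2g-2$, so it can be factored as $B^+B^-$. Hence
$(H_1,\dots,H_g)$ maps $\C^{2g}$ onto $\C^g$, and some $g\times g$ minor of its Jacobian matrix is
non-zero.

For general parameters, give $[x^k]B$ and $[x^k]C$ weight $2k+1$, and give $\de,c_k,\al,\be$ weights
$1,2k,2g+1,2g+1$. The same minor is a weighted homogeneous polynomial in the coordinates and
parameters together. Its part of highest weight in the coordinates is its value at zero parameters.
So it does not vanish identically for any choice of the parameters.
\end{proof}

When $g=2$, taking the bracket of \eqref{pvi} with $w_{n-1}$ and using \eqref{pbw} gives the last
formula in \eqref{pbvi}. So we recover the brackets of \cite{gjtv} for (P.v) and (P.vi).

\section{The geometry of the solutions}

Choose values of $\al,\be$ and all the $c_k,H_k$, and let $\cX_{f,\al,\be}\subset\cX$ be the level
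set, with $f$ given by \eqref{hdef}. We say that the spectral curve is \emph{smooth} if $f$ has
degree $2g+1$ or $2g+2$ and no multiple root. Then $y^2=f(x)$ has a smooth completion $\Gamma$ of
genus $g$, on which we mark the following points.
\begin{itemize}
\item The points $o_\pm=(0,\pm1)$.
\item The point $p_\infty$ over $x=\infty$ at which $y/x^{g+1}=-4\de\be$. If $\de\be=0$, it is a
branch point, also written $\infty$.
\item For $\de\neq0$, the point $p_\de=(x_0,\al x_0^g/\de)$, where $x_0=-1/(4\de^2)$ is the root of
$D$. For $\de=0$ we set $p_\de=\infty$.
\end{itemize}
These lie on $\Gamma$ by \eqref{hdef}. Writing line bundles additively, for $q,q'\in\Gamma$ we let
$$
\Theta_{q,q'}=\{\cE\in\Pic^{g+1}(\Gamma):\ h^0(\cE-q-q')>0\}.
$$
This is a translate of the theta divisor.

We use the following theorem of Beauville \cite[Th\'eor\`eme 1.4]{beauville}, which extends the
Jacobi--Mumford description of hyperelliptic Jacobians \cite{mumford}. Consider the variety of
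traceless $2\times2$ polynomial matrices of degree at most $g+1$ with determinant $-f$. To such a
matrix attach the line bundle $\cE$ dual to its bundle of eigenlines on $\Gamma$; over $x=\infty$ the
eigenlines are those of the coefficient of $x^{g+1}$. Then $\mathrm{PGL}_2(\C)$ acts freely and
properly by conjugation, and $\cE$ identifies the quotient with
$\Pic^{g+1}(\Gamma)\setminus\Theta_{o_+,o_-}$.

For such an $\cE$ we have $h^0(\cE)=2$ by Riemann--Roch, and the two components of the eigenvector
are a basis of sections. Hence
\begin{equation}\label{coincide}
\text{the eigenlines at two distinct points $q,q'$ coincide}\iff\cE\in\Theta_{q,q'} .
\end{equation}

\begin{thm}\label{aci}
Whenever the spectral curve is smooth, $\lax\mapsto\cE$ is an isomorphism
\begin{equation}\label{fibre}
\cX_{f,\al,\be}\;\cong\;\Pic^{g+1}(\Gamma)\setminus
\big(\Theta_{o_+,o_-}\cup\Theta_{o_-,p_\infty}\cup\Theta_{o_-,p_\de}\cup\Theta_{p_\infty,p_\de}\big).
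\end{equation}
There are four distinct translates here if $\de\neq0$, and two if $\de=0$. The map $\Phi$ acts by
$\cE\mapsto\cE+o_--p_\infty$, and the flows of the $H_k$ are linear.

The generic spectral curve on $\Sigma_\be$ is smooth unless $\de=0$ and $\al^2=\be^2$. Apart from
that case, $\cM_g$ is a discrete algebraic completely integrable system in the sense of \cite{hrv}
when $\be=0$, and so is its second iterate, which is translation by $o_--o_+$, for any $\be$.
\end{thm}

\begin{proof}
Suppose that $\de\neq0$. We claim that $\cX_{f,\al,\be}$ consists of those matrices in Beauville's
theorem whose eigenlines at $o_-$, $p_\infty$, $p_\de$ are spanned respectively by
\begin{equation}\label{frame}
(0,1)^T,\qquad(1,0)^T,\qquad(-1,2\de)^T .
\end{equation}
The first two conditions say that the matrix has entries $P,xW,U,-P$ with $P(0)=1$,
$\deg U,\deg W\leq g$ and $[x^{g+1}]P=-4\de\be$. The third vector is an eigenvector at $x_0$ exactly
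when $U+W+4\de P$ vanishes there. By \eqref{PUW}, this says that $C$ is a polynomial. In that case
$B$, $C$ and $A=(B+C-U)/(2\de)$ are polynomials of degree at most $g$, with $A(0)=1$ and
$[x^g]C=-2\be$. The eigenvalue is $-B(x_0)/(2\de)=-x_0^g\Lambda(B)/(2\de)$, which is the ordinate of
$p_\de$ exactly when $\Lambda(B)=-2\al$. This proves the claim.

The group $\mathrm{PGL}_2(\C)$ acts simply transitively on triples of distinct lines. So
$\cX_{f,\al,\be}$ is isomorphic to the open subset of the quotient on which these three eigenlines are
distinct, and \eqref{coincide} gives \eqref{fibre}. The four translates are distinct, because no two
of the divisors $q+q'$ involved are linearly equivalent.

If $\de=0$, then $[x^{2g+1}]f=4(\be^2-\al^2)\neq0$. For a matrix satisfying the first two conditions
in \eqref{frame}, this coefficient equals $[x^g]U\cdot[x^g]W$. Such a matrix therefore lies in
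$\cX_{f,\al,\be}$ exactly when $[x^g]U=-2(\al+\be)$. The stabilizer of the two lines is the diagonal
torus, which acts simply transitively on the non-zero values of $[x^g]U$. So the level set is the
complement of $\Theta_{o_+,o_-}\cup\Theta_{o_-,\infty}$. This agrees with \eqref{fibre}, because
$2\infty\sim o_++o_-$.

Next, let $\lax\mN=\mN\tilde\lax$ with $\rho\neq0$. The matrix $\mN$ has degree one in $x$ and
determinant $\rho x$, and it sends eigenlines of $\tilde\lax$ to those of $\lax$. It therefore defines
a non-zero section of the bundle $\tilde\cE-\cE+o_++o_-$, which has degree two. This section vanishes
at $o_-$, since $\mN(0)$ kills $(0,1)^T$. It also vanishes at the marked point $\tilde p_\infty$ of
$\tilde\lax$, since $[x]\mN$ kills $(1,0)^T$. As $\tilde\be=-\be$, we have
$p_\infty+\tilde p_\infty\sim o_++o_-$. Hence $\tilde\cE=\cE+o_--p_\infty$, and two steps give
translation by $o_--o_+$.

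For generic $\cE$, the second component of the eigenvector vanishes at $p_\infty$ and at $g$ finite
points $(x_i,y_i)$, with distinct $x_i$ and with $y_i\neq0$. The $x_i$ are the roots of $U$, and
$y_i=P(x_i)$. From \eqref{Xxi},
$$
(x-\xi)\,X_\xi U(x)=U(x)\big(A(\xi)+2\de xC(\xi)\big)-P(x)U(\xi),
$$
so $X_\xi x_i=y_iU(\xi)/\big((x_i-\xi)U'(x_i)\big)$. Lagrange interpolation now gives
\begin{equation}\label{linear}
\sum_{i=1}^g\frac{x_i^{j-1}\,X_\xi x_i}{y_i}=-\xi^{j-1}\qquad(1\leq j\leq g).
\end{equation}
Since the $x^{j-1}\rd x/y$ are a basis of holomorphic differentials, the flows are linear.

It remains to check generic smoothness. We have $f/(4x^{g+1}D)=H_1+r(x)$, where the rational function
$r$ has a pole at $0$ and does not involve $H_1$. A multiple root of $f$ at which $xD\neq0$ makes
$-H_1$ a critical value of $r$, so generically there is none. Also $f(0)=1$. If $\de\neq0$, then
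$f'(x_0)$ and $[x^{2g+1}]f$ are non-constant affine functions of the $H_k$, so they are generically
non-zero. If $\de=0$, then $\deg f\leq2g+1$, with equality exactly when $\al^2\neq\be^2$.
\end{proof}

The theorem leads to explicit solutions, which we record for $\be=0$. Let $\theta$ be the Riemann
theta function of $\Gamma$, $E$ the prime form \cite{fay}, and $\mathfrak a$ the Abel map based at
$\infty$. Identify $\Pic^{g+1}(\Gamma)$ with the Jacobian so that $\theta$ vanishes on
$\Theta_{o_+,o_-}$. Choose lifts of the marked points with $\mathfrak a(o_\pm)=\mp v$, and put
$u=\mathfrak a(p_\de)$, with $u=0$ if $\de=0$. Let $V$ be the velocity of the flow of $H_1$, given by
\eqref{linear} at $\xi=0$.

\begin{cor}\label{theta}
For $\be=0$, the joint solutions of $\cM_g$ and \eqref{mvl} with a given smooth spectral curve are
\begin{equation}\label{thetasol}
w_n(t)=\de+\kappa\,\frac{\theta(z_n-u-v)\,\theta(z_n+v)}{\theta(z_n-u)\,\theta(z_n)},
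\qquad z_n=z+nv+tV,\quad z\in\C^g .
\end{equation}
Here $\kappa=-2\de\,\chi(p_\de)$ if $\de\neq0$, and $\kappa=-2\al\lim_{q\to\infty}x^g\chi(q)/y$ if
$\de=0$, where
$$
\chi(q)=\frac{E(q,o_-)E(o_+,\infty)}{E(q,\infty)E(o_+,o_-)},\qquad q=(x,y).
$$
\end{cor}

\begin{proof}
Let $z$ represent $\cE$, and let $k=(y+P)/U$ be the ratio of the components of the eigenvector. Its
divisors of zeros and poles are the members of the pencil $|\cE|$ through $o_-$ and $\infty$. Since
$\theta(z)\neq0$, Riemann's vanishing theorem shows that $k(q)$ is a constant multiple of the
single-valued function $\chi(q)\,\theta(z-\mathfrak a(q)-v)/\theta(z-\mathfrak a(q))$. The constant
is fixed by $k(p_\de)=-1/(2\de)$ if $\de\neq0$, and by $k\sim-y/(2\al x^g)$ at $\infty$ if $\de=0$.
Evaluating $k(o_+)=2/U(0)=1/(w_0-\de)$ gives \eqref{thetasol} for $n=t=0$. Theorem \ref{aci} gives
the dependence on $n$ and $t$.
\end{proof}

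With $\tau_{n+1}=\theta(z_n)$ and $\sigma_{n+1}=\theta(z_n-u)$, formula \eqref{thetasol} reads
$w_n-\de=\kappa\,\sigma_n\tau_{n+2}/(\sigma_{n+1}\tau_{n+1})$. Up to normalization, this is the
substitution found for (P.vi) in \cite{hrvz}. The two tau functions coincide when $\de=0$, which
explains why one suffices for (P.v).

\section{The Miura map}

Let $\cX^0\cong\C^{3g+1}$ be the hyperplane $\be=0$ in $\cX$. It is invariant under $\Phi$, and every
bracket \eqref{pb} restricts to it. On $\cX^0$ we have $\deg P\leq g$ and $U(0)=2(w-\de)$, so we can
define a rational map
\begin{equation}\label{mudef}
\mu_\de:\cX^0\to\cY,\qquad(\cP,\cQ,\cR)=\Big(P,\ \frac{U}{w-\de},\ (w-\de)\,xW\Big).
\end{equation}
Since $\Phi$ and the brackets depend only on $\de^2$, there is a second such map, $\mu_{-\de}$.

We describe the relevant brackets on $\cY$ by separation variables, as is usual for Mumford systems
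\cite{vanhaecke}. Let $\psi=xD\phi$ with $\phi\neq0$. At a generic point of $\cY$, let
$x_1,\dots,x_g$ be the roots of $\cQ$, let $y_i=\cP(x_i)$, and let $[f]$ be the class of $f$ modulo
the $g$-dimensional space $\{\psi Y:\deg Y<g\}$. These are local coordinates. Indeed, the $x_i,y_i$
determine $\cP$ and $\cQ$, and $\cR\mapsto[f]$ is then an affine map between spaces of dimension
$g+1$. It is injective, since $\cQ$ has degree $g$ and is coprime to $\psi$. We define a rational
Poisson bracket on $\cY$ by
\begin{equation}\label{pbY}
\{y_i,x_i\}_\psi=2\psi(x_i)\qquad(1\leq i\leq g),
\end{equation}
all other pairs of these coordinates commuting.

\begin{thm}\label{miura}
For every $g\geq1$ and every $\de$, the map $\mu_\de$ has the following properties.
\begin{enumerate}
\item[(i)] It preserves $f$, satisfies $\mu_\de\circ\Phi=\cV_g\circ\mu_\de$, and acts on solutions
by the Miura formula \eqref{mt}.
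\item[(ii)] It is dominant of degree two. The two preimages of a generic point of $\cY$ are given by
\begin{equation}\label{inverse}
\al^2=-\tfrac14\,[x^{2g+1}]\,(f/D),\qquad w=\de-2\,\frac{\al+\de\Lambda(\cP)}{\Lambda(\cQ)},
\end{equation}
together with \eqref{mudef} and \eqref{PUW}. On each level set with a smooth spectral curve it
induces the identity of $\Pic^{g+1}(\Gamma)$, so it is birational onto the level set of $\cV_g$.
\item[(iii)] It is a Poisson map from $\{\cdot,\cdot\}^\phi$ to $\{\cdot,\cdot\}_{xD\phi}$. In
particular, the bracket \eqref{pbw} corresponds to $\psi=x^{g+1}+4\de^2x^{g+2}$.
\item[(iv)] For $\de\neq0$, on each level set with a smooth spectral curve, the B\"acklund
transformation $\mu_{-\de}\circ\mu_\de^{-1}$ of $\cV_g$ is translation by $\infty-p_\de$.
\end{enumerate}
\end{thm}

\begin{proof}
(i) With $\Delta_n=\operatorname{diag}(w_n-\de,1)$, the definition \eqref{mudef} reads
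$\hat\lax_n=\Delta_n\lax_n\Delta_n^{-1}$. Moreover
$$
\Delta_n\mN_n\Delta_{n+1}^{-1}=\frac{w_n-\de}{w_{n+1}-\de}
\begin{pmatrix}1&-(w_n+\de)(w_{n+1}-\de)x\\1&0\end{pmatrix}.
$$
So the Lax equation for $\Phi$ becomes \eqref{vlax}, with $\hat w_n$ given by \eqref{mt}.

(ii) Let $f$ have degree $2g+1$, no multiple root, and $f(0)=1$. It can be written in the form
\eqref{hdef} with $\be=0$ exactly when $\al$ satisfies the first equation in \eqref{inverse}, which
generically has two roots. The level set of $f$ in $\cY$ consists of the matrices with eigenlines
$(0,1)^T$, $(1,0)^T$, $(1,1)^T$ at $o_-$, $\infty$, $o_+$. As in the proof of Theorem \ref{aci},
$\cE$ identifies it with the complement of
$\Theta_{o_+,o_-}\cup\Theta_{o_-,\infty}\cup\Theta_{o_+,\infty}$. Conjugation by $\Delta_0$ does not
change $\cE$. So for each root $\al$, the map $\mu_\de$ takes $\cX_{f,\al,0}$ birationally onto this
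level set, and the degree is two.

To find the inverse, apply $\Lambda$ to $(w-\de)\cQ+2\de\cP=B+DC$. Since $\Lambda(B)=-2\al$ and
$\Lambda(DC)=[x^g]C=0$, this gives the second equation in \eqref{inverse}. Its denominator is
$x_0^{-g}\cQ(x_0)$ if $\de\neq0$, and $[x^g]\cQ$ if $\de=0$, so it is non-zero for generic $\cE$.

(iii) By \eqref{ham}, the components of $[f]$ are Casimirs of $\{\cdot,\cdot\}^\phi$. From
\eqref{PUW} and \eqref{pb},
$$
\{P(x),P(\xi)\}^\phi=0,\quad\{P(x),U(\xi)\}^\phi=xD(\xi)\bez{U},\quad
\{U(x),U(\xi)\}^\phi=-2\de(x-\xi)\bez{U}.
$$
The pull-backs of the $x_i$ are the roots of $U$. The third formula therefore gives
$\{x_i,x_j\}^\phi=0$, and the second gives
$$
\{P(x),x_j\}^\phi=\frac{2xD(x_j)\phi(x_j)\,U(x)}{(x-x_j)\,U'(x_j)} .
$$
This vanishes at $x=x_i$ for $i\neq j$, and equals $2\psi(x_j)$ at $x=x_j$. Together with the first
formula, it also gives $\{y_i,y_j\}^\phi=0$. These are the relations \eqref{pbY}.

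(iv) Let $\mK'$ and $\lax'$ be obtained from $\mK$ and $\lax$ by changing the sign of $\de$, keeping
$A,B,C$ fixed, and let $\cE'$ be the line bundle of $\lax'$. The matrix $\mT=1+2\de\mJ$ commutes with
$\mJ$, and $\mT\mK=\mK'\mT=\operatorname{diag}(D,-D)$. Hence $\lax'\mT=\mT\lax$. So $\mT$ defines a
non-zero section of the bundle $\cE-\cE'+2\infty$, of degree two. Now $\mT(x_0)$ kills $(-1,2\de)^T$
and $[x]\mT$ kills $(1,0)^T$. By \eqref{frame}, the section vanishes at $p_\de$ and $\infty$. Thus
$\cE'=\cE+\infty-p_\de$, and (ii) completes the proof.
\end{proof}

Geometrically, then, the Volterra and modified Volterra maps are the same translation on the same
Jacobian. They differ only in the third point at which the eigenvector is normalized, which is $o_+$
for $\cV_g$ and $p_\de$ for $\cM_g$. Part (iv) is an instance of the principle, developed by Kuznetsov
and Vanhaecke \cite{kv}, that B\"acklund transformations are translations parametrized by points of
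the spectral curve.

For $g=2$, comparing $\sqrt f=Dc$ with \eqref{quintic} and \eqref{dict} gives $\nu=\bar\nu+6\de^2$
and $b=\bar c+4\bar\nu\de^2+7\de^4$, as in \cite{hrvz}. The formula for $h_2$ found there becomes the
first equation in \eqref{inverse}, once the first integrals of (P.vi) are eliminated in favour of $a$
and $h_1$. The coefficient of $x^3$ shows that $a$ pulls back to $H_1$ plus a Casimir. So the Miura
map cannot be Poisson for the Lagrangian bracket of (P.iv), in which $a$ is a constant; the correct
bracket is \eqref{pbY} with $\psi=x^3+4\de^2x^4$. For (P.v), the inverse \eqref{inverse} is simply
$$
w_1=-\frac{\bar a}{\hat w_{-1}\hat w_0+\hat w_1\hat w_2+(\hat w_0+\hat w_1)^2
+\bar\nu(\hat w_0+\hat w_1)+\bar c}\,.
$$

\section{Conclusion}

The maps (P.v) and (P.vi) are the autonomous genus two members of the family $\cM_g$, as anticipated
in \cite{hrvz}. Every member is Liouville integrable, and the coefficient of period two allows the
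family to cover all the stationary equations of the hierarchy described in section 3. The Miura
transformation is a Poisson double cover of the phase space of $\cV_g$, obtained by adjoining the
square root $\al$ of a first integral, and on each Jacobian it is the identity.

We have not described the level sets with singular spectral curves. These include all level sets when
$\de=0$ and $\al^2=\be^2$, where Theorem \ref{liouville} still applies but generalized Jacobians are
to be expected.

\end{document}
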